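# A short proof of the bramble routing theorem, and a linear bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Costa, Lopes and Sau proved that a bramble of congestion $c$ with $2k(ck-c+2)+c(k-1)$ bags either routes $k$ terminal pairs with congestion $c$, or is cut off from the sources or the sinks by fewer than $k$ vertices. We give a short proof that uses only Menger's theorem. Replacing one of its lemmas shows that $4c(k-1)+2k+4$ bags suffice.

## 1. Introduction

Let $G$ be a digraph on $n$ vertices. Loops and parallel arcs play no role and are discarded. Paths are directed and may consist of one vertex, and "disjoint" means vertex-disjoint. A vertex set $X$ *separates $A$ from $B$* if $G-X$ has no path from $A$ to $B$. It may meet $A$ or $B$.

A *bramble* $\mathcal B$ is a family of nonempty strongly connected subgraphs, called *bags*, any two of which intersect or are joined by an arc in each direction. It has *congestion* $c$ if every vertex lies in at most $c$ bags. We treat bags as vertex sets, counted with multiplicity.

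The following is the main result of [1], proved in Section 4 of that paper.

**Theorem 1** (Campos, Costa, Lopes and Sau). *Let $k,c\ge2$ and $g=2k(ck-c+2)+c(k-1)$. Suppose we are given a digraph $G$, a bramble $\mathcal B$ of congestion $c$ with at least $g$ bags, and $k$-element vertex sets $S=\{s_1,\dots,s_k\}$ and $T=\{t_1,\dots,t_k\}$. In time $O(k^4n^2)$ one can find one of the following:*

1. *a family $\mathcal B^*\subseteq\mathcal B$ of at least $g-c(k-1)$ bags, and a set of at most $k-1$ vertices that is disjoint from $\bigcup\mathcal B^*$ and separates $S$ from $\bigcup\mathcal B^*$;*
2. *the same, with the set separating $\bigcup\mathcal B^*$ from $T$;*
3. *paths from $s_i$ to $t_i$, for $i=1,\dots,k$, such that every vertex lies on at most $c$ of them.*

### Previous work

Edwards, Muzi and Wollan [3] obtained outcome 3 for $c=2$ in $(36k^3+2k)$-strongly connected digraphs, using $O(k^3)$ bags. Giannopoulou, Kawarabayashi, Kreutzer and Kwon [5] proved a version of Theorem 1 for $c=2$ with a cylindrical grid of order $O(k^3)$ in place of the bramble.

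Lopes and Sau [6] used Theorem 1 as a black box to show that, in a $k$-strongly connected digraph, $4k^2+2k-2$ bags of congestion $c$ give paths of congestion $2\lceil c/2\rceil$. The bound $g$ is still the one quoted in the recent paper [2]. I know of no subquadratic bound, and of no proof of Theorem 1 other than that of [1].

That proof, in its arXiv version, runs as follows. It establishes a min–max theorem for "R-paths" and "R-cuts" in sequences of digraphs. It applies this theorem to $2(ck-c+1)$ copies of $G$ and its reverse, and converts a small R-cut into a separator. If it finds paths instead, it makes them minimal with respect to the bramble, prunes the two digraphs, and applies the min–max theorem again. Finally it bounds the congestion by a case analysis on vertex types.

### What is new

Section 2 proves Theorem 1 in full, with running time $O(k^3n^2)$. From [1], which builds on [3], I keep the plan of reserving some bags for $S$ and some for $T$, and charging the paths to them. Two observations make the R-path duality, the copies of $G$, the minimization step and the vertex types unnecessary.

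- The paths used to select the reserved bags need not end in distinct bags. So the bags can be selected greedily, by Menger's theorem in $G$ itself.
- Through its reserved bags, $S$ can be linked to *any* $k$ prescribed bags. So $S$ and $T$ can be handled one after the other.

Section 3 replaces the greedy selection by a weighting argument and obtains a stronger theorem.

**Theorem 2.** *Theorem 1 holds with $g=4c(k-1)+2k+4$. In outcomes 1 and 2 one has $|\mathcal B^*|\ge|\mathcal B|-c(k-1)$.*

This bound is smaller than the original for all $k,c\ge2$. For $c=2$ it is $10k-4$ instead of $4k^2+2k-2$.

## 2. Proof of Theorem 1

We use Menger's theorem [7] in its usual form: for vertex sets $A$ and $B$, either there are $k$ disjoint paths from $A$ to $B$, or fewer than $k$ vertices separate $A$ from $B$. At most $k$ augmenting-path searches find one or the other, in time $O(kn^2)$ [4].

Put $q=c(k-1)$. Call a vertex set *small* if it has fewer than $k$ vertices. We need two properties of $\mathcal B$.

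- **(B1)** A small set meets at most $q$ bags.
- **(B2)** $G[A\cup B]$ is strongly connected for all bags $A$ and $B$, equal or not.

An *obstacle* is a small set $X$ that separates $S$ from some bag disjoint from $X$. By (B2), it separates $S$ from every bag disjoint from $X$. By (B1), there are at least $|\mathcal B|-q$ such bags. So an obstacle gives outcome 1.

For $\mathcal R\subseteq\mathcal B$, let $G_{\mathcal R}$ be the subgraph induced by the vertices that lie in a bag of $\mathcal R$ or in no bag of $\mathcal B$. Call $\mathcal R$ a *gateway* for $(G,S,\mathcal B)$ if, for every small set $X$, the digraph $G_{\mathcal R}-X$ contains an entire bag and a path from $S$ to that bag.

**Lemma 3.** *If $|\mathcal B|>(k+1)q$, one can find an obstacle or a gateway with at most $k(q+1)$ bags.*

*Proof.* We pick bags in $q+1$ rounds, at most $k$ in each round. At the start of a round, let $U$ be the union of the unpicked bags. There are more than $q$ of these bags, so a small set separating $S$ from $U$ misses one of them and is an obstacle.

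If there is no such set, Menger's theorem gives $k$ disjoint paths from $S$ to $U$. Stop each at its first vertex in $U$. For each path, pick a bag that contains its last vertex and was not picked in an earlier round. Several paths may pick the same bag.

Let $\mathcal R$ consist of all picked bags. Every path above lies in $G_{\mathcal R}$: its last vertex is in a picked bag, and any bag containing one of its other vertices was picked in an earlier round.

Now let $X$ be small. Different rounds pick different bags, so by (B1) $X$ misses all the bags picked in some round. It also misses one of the $k$ disjoint paths of that round. This path and its bag lie in $G_{\mathcal R}-X$. ∎

**Lemma 4.** *Let $\mathcal R$ be a gateway and let $A_1,\dots,A_k$ be any bags. Then $G_{\mathcal R}$ contains $k$ disjoint paths starting in $S$, the $i$th of which ends at a vertex that lies in $A_i$ or has an arc of $G$ to $A_i$.*

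*Proof.* Add new vertices $a_1,\dots,a_k$ to $G_{\mathcal R}$. Add an arc to $a_i$ from every vertex of $G_{\mathcal R}$ that lies in $A_i$ or has an arc of $G$ to $A_i$.

A small set $X$ in this digraph misses some $a_i$. Also, $G_{\mathcal R}-X$ contains a bag $B$ and a path from $S$ to $B$. By (B2), this path can be continued inside $B$ and then to $a_i$. So $X$ does not separate $S$ from $\{a_1,\dots,a_k\}$. Apply Menger's theorem and delete the new vertices. ∎

Let $G^{\mathrm{rev}}$ be $G$ with all arcs reversed. Every subfamily of $\mathcal B$ is a bramble in $G^{\mathrm{rev}}$. Let $d(v)\le c$ be the number of bags of $\mathcal B$ containing $v$.

**Lemma 5.** *Let $\mathcal R$ be a gateway for $(G,S,\mathcal B)$ and let $\mathcal R'$ be a gateway for $(G^{\mathrm{rev}},T,\mathcal B\setminus\mathcal R)$. Suppose at least $2k$ bags belong to neither. Then there are paths from $s_i$ to $t_i$, for $i=1,\dots,k$, such that each vertex $v$ lies on at most $\max\{2,d(v)\}$ of them.*

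*Proof.* Choose $2k$ bags $A_1,\dots,A_k,A'_1,\dots,A'_k$ outside $\mathcal R\cup\mathcal R'$. Lemma 4 for $\mathcal R$ and the $A_i$ gives disjoint paths $P_1,\dots,P_k$. Lemma 4 for $\mathcal R'$ and the $A'_i$ gives, after reversal, disjoint paths $Q_1,\dots,Q_k$.

Renumber the pairs $(P_i,A_i)$ so that $P_i$ starts at $s_i$, and the pairs $(Q_i,A'_i)$ so that $Q_i$ ends at $t_i$. By (B2), $G$ has a path from $s_i$ to $t_i$ inside
$$W_i=V(P_i)\cup A_i\cup A'_i\cup V(Q_i).$$

A vertex in none of the $2k$ chosen bags lies in at most two sets $W_i$. Now suppose $v$ lies in a chosen bag. If $v$ is on one of the paths $P_i$, then it lies in a bag of $\mathcal R$, by the definition of $G_{\mathcal R}$. Likewise, since the chosen bags belong to $\mathcal B\setminus\mathcal R$, if $v$ is on one of the $Q_i$ then it lies in a bag of $\mathcal R'$. So each path $P_i$, path $Q_i$ or chosen bag containing $v$ accounts for a different bag containing $v$. Hence $v$ lies in at most $d(v)$ sets $W_i$. ∎

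*Proof of Theorem 1.* We have $g=2k(q+2)+q$. Apply Lemma 3 to $(G,S,\mathcal B)$, obtaining outcome 1 or a gateway $\mathcal R$. In the second case,
$$|\mathcal B\setminus\mathcal R|\ge g-k(q+1)>(k+1)q,$$
so Lemma 3 applies to $(G^{\mathrm{rev}},T,\mathcal B\setminus\mathcal R)$. An obstacle for this triple is also one for $(G^{\mathrm{rev}},T,\mathcal B)$, and gives outcome 2. Otherwise we obtain a gateway $\mathcal R'$. At least $g-2k(q+1)\ge2k$ bags remain, and Lemma 5 gives outcome 3.

*Running time.* If $c<k$, the bags have total size at most $cn\le n^2$. The work is dominated by $2q+4$ applications of Menger's theorem to digraphs with at most $2n$ vertices. These take time $O(qkn^2)\subseteq O(k^3n^2)$.

If $c\ge k$, time $O(kn^2)$ suffices by a direct method. If every $s_i$ reaches $t_i$, any choice of paths gives outcome 3. Otherwise fix an $i$ for which this fails. All bags lie in one strong component $C$ of $G$. Either $s_i$ does not reach $C$, and $S\setminus\{s_i\}$ gives outcome 1, or $C$ does not reach $t_i$, and $T\setminus\{t_i\}$ gives outcome 2.

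In all cases $\mathcal B^*$ is specified as the family of bags disjoint from the separator. An explicit list takes one pass over the input. ∎

## 3. A linear number of bags

Only Lemma 3 has to change. We use the following standard consequence of the max-flow min-cut theorem.

**Fact** (closest minimum separator). *Give the vertices nonnegative integer weights. Consider the sets that are disjoint from a vertex set $B$ and separate $S$ from $B$, and suppose there is at least one. Among those of minimum weight there is a set $X$ such that, for every other one $Y$ of minimum weight, all vertices of $X\setminus Y$ are reachable from $S$ in $G-Y$.*

*Proof.* Replace each vertex $v$ by an arc $v^-v^+$ whose capacity is the weight of $v$, or infinite if $v\in B$. Add arcs of infinite capacity from $u^+$ to $v^-$ for each arc $uv$, from a source to $s^-$ for each $s\in S$, and from $b^+$ to a sink for each $b\in B$. The minimum cut capacity equals the minimum weight in the statement.

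Let $Z$ be the set of nodes reachable from the source in the residual network of a maximum flow. Then $Z$ is the source side of a minimum cut, and is contained in the source side of every minimum cut [4]. Put $X=\{v:v^-\in Z,\ v^+\notin Z\}$. Given $Y$, the nodes reachable from the source without using the arcs $y^-y^+$, for $y\in Y$, form the source side of a minimum cut. So they include $x^-$ for every $x\in X$. ∎

**Lemma 6.** *If $|\mathcal B|>2q$, one can find an obstacle or a gateway with at most $2(q+1)$ bags.*

*Proof.* Call a vertex set $Y$ a *blocker* if $G-Y$ has no path from $S$ to a bag disjoint from $Y$. Given $\mathcal R\subseteq\mathcal B$, define weights by
$$
w(v)=\begin{cases}c&\text{if $v$ lies in no bag of }\mathcal B\setminus\mathcal R,\\ |\{B\in\mathcal R:v\in B\}|&\text{otherwise.}\end{cases}
$$
Adding a new bag to $\mathcal R$ raises the weight of each of its vertices by at least one, and changes no other weight.

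All weights are at most $c$, and they vanish on $F=V(G)\setminus V(G_{\mathcal R})$. If $\mathcal R$ is not a gateway, then $F\cup X$ is a blocker for some small $X$, and this blocker has weight at most $q$. So it suffices to make every blocker weigh at least $q+1$.

Start with $\mathcal R=\emptyset$ and run rounds $j=0,1,\dots,q$. At the start of round $j$, we will have $|\mathcal R|\le2j$ and every blocker will weigh at least $j$. Call a blocker *tight* if it weighs exactly $j$. To complete the round, it suffices to add at most two new bags whose union meets every tight blocker.

Take any bag $B\notin\mathcal R$. If $B$ meets every tight blocker, add $B$ alone. Suppose it does not. By (B2), a set disjoint from $B$ is a blocker exactly when it separates $S$ from $B$. So the set $X$ given by the Fact has weight $j$.

If $X$ meets no bag of $\mathcal B\setminus\mathcal R$, then $c|X|=j\le c(k-1)$, and $X$ is an obstacle. Otherwise, choose a bag $B'\notin\mathcal R$ and a vertex $x\in X\cap B'$. Suppose a tight blocker $Y$ misses both $B$ and $B'$. By the Fact, $x$ is reachable from $S$ in $G-Y$. But $x$ lies in the bag $B'$, which is disjoint from $Y$, a contradiction. So we add $B$ and $B'$. ∎

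*Proof of Theorem 2.* We have $|\mathcal B|\ge4(q+1)+2k$. Repeat the proof of Theorem 1 with Lemma 6 in place of Lemma 3. More than $2q$ bags remain after the first gateway is removed, and at least $2k$ remain after the second.

In round $j$, at most $j+1$ augmenting-path searches either find $X$ or show that no tight blocker misses $B$. For $c<k$, the total time is therefore $O(q^2n^2)\subseteq O(k^4n^2)$. The direct method for $c\ge k$ is unchanged. ∎

The vertex-splitting reduction of Lopes and Sau [6] now makes their bound linear and removes their loss for odd $c$.

**Corollary 7.** *Let $k,c\ge2$. Suppose $G$ is $k$-strongly connected and has a bramble of congestion $c$ with at least $14k-8$ bags. Then the paths of outcome 3 exist for all $S$ and $T$.*

*Proof.* Replace each vertex $v$ with $d(v)\ge2$ by $\lfloor d(v)/2\rfloor$ copies. The copies inherit the arcs of $v$ and are joined to each other in both directions. Give each bag containing $v$ one copy, so that each copy lies in two or three bags. Choose one copy of each terminal.

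The new digraph is $k$-strongly connected, so it has no obstacles in either direction. The new bramble has congestion $3$, and $14k-8=4(3(k-1)+1)+2k$. So we can apply Lemma 6 twice and then Lemma 5.

Project the resulting paths to walks in $G$ and shorten these to paths. Summing the bound of Lemma 5 over the copies of $v$ shows that $v$ lies on at most $\max\{2,d(v)\}\le c$ paths. ∎

## Appendix: the min–max formulas of [1]

The three min–max formulas of [1] were not used above. For completeness, all three can be read off from one of the auxiliary digraphs constructed there.

Take possibly overlapping digraphs $G_1,\dots,G_\ell$, sets $S_i\subseteq V(G_i)$, and a family $\mathcal A$ of vertex sets. In each $G_i$ choose disjoint paths starting in $S_i$, so that the last vertices of all the paths are distinct representatives of distinct members of $\mathcal A$. The *T-path formula* says that the maximum total number of paths is
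$$\min\Big(|\mathcal A\setminus\mathcal A'|+|X_0|+\sum_{i=1}^{\ell}|X_i|\Big),$$
where $\mathcal A'\subseteq\mathcal A$, $X_0\subseteq\bigcup\mathcal A'$, and $X_i$ separates $S_i$ from $(\bigcup\mathcal A')\setminus X_0$ in $G_i$.

To see this, take disjoint copies of the $G_i$. For each $v\in\bigcup\mathcal A$, add a node $v^*$ with an arc from every copy of $v$. For each $A\in\mathcal A$, add a sink with an arc from every $v^*$ with $v\in A$. Disjoint paths from the copies of the $S_i$ to the sinks correspond to the path systems above. The three layers of a minimum separator give the three terms, so the formula is Menger's theorem.

The *D-path formula* is the case where $\mathcal A$ consists of distinct singletons. Discarding $\{v\}$ is then the same as putting $v$ in $X_0$, so the first term can be dropped.

The *R-path formula*, in which the representatives need not be distinct, follows by first making the $G_i$ disjoint and replacing each $A$ by the set of all copies of its vertices. Each vertex of $X_0$ then lies in a single $G_i$ and can be moved to $X_i$, so the second term can be dropped.
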